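\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\ep{\varepsilon}
\newcommand\ph{\varphi}

\title{A short proof of Lassalle's Pieri formula\\ for Macdonald polynomials of type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lassalle's formula for the product of two one-row Macdonald polynomials of type $C_n$, and of its inverse. It rests on one application of the residue theorem and on a two-term recurrence.
\end{abstract}

\section{Introduction}

Macdonald~\cite{Ma2} associated with each root system a family of orthogonal Laurent polynomials, which deform the Weyl characters. In type $A$, multiplication by a one-row polynomial is described by a Pieri formula whose coefficients are explicit products~\cite[Chapter VI]{Ma1}. For other root systems such formulas are rare.

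Lassalle~\cite{L} found one for $C_n$, when all roots carry the same parameter $t$. He decomposed the product of two one-row polynomials, and deduced by inversion an expansion of every two-row polynomial.

His proof starts from the generating function of the one-row polynomials~\cite{Mi,La}. He lets a Macdonald operator with $2^n$ terms act on it, using $\la$-rings and a multivariate rational identity which is proved by induction. The Pieri coefficients come from a second induction, which begins with a consequence of Cherednik's duality and ends with a ${}_6\phi_5$ summation. Bressoud's matrix inverse~\cite{B} is then applied. We know of no other proof in the literature.

Here we obtain both formulas, for all $n$, without assuming any of these results. The only fact about Macdonald polynomials that we use, besides their triangularity, is their eigenvalue equation for an operator with $2n$ terms. By the residue theorem, this operator acts on the generating function of the products like an operator in the two auxiliary variables. The latter is a product of two operators of rank one, so that its eigenfunctions are products of two ${}_2\phi_1$ series. The Pieri coefficients are the coefficients of these eigenfunctions, which explains why they factorize.

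The closest earlier method is that of kernel functions. Up to a change of normalization, Theorem 3 below is a special case of an identity of Komori, Noumi and Shiraishi~\cite[Section 2.3]{KNS}, who also argue by partial fractions. We prove the case that we need directly. Hoshino, Noumi and Shiraishi~\cite{HNS} gave a reproduction formula based on this kernel, and used it with one auxiliary variable to compute one-row polynomials. General expansions of Cauchy type for Koornwinder polynomials are due to Rains~\cite[Section 7]{R}. What we add is the remark that, with two auxiliary variables and equal parameters, the variables separate and Lassalle's formula results.

Section 2 fixes the notation. In Section 3 we state the Pieri formula and deduce it from a Cauchy formula, which is established in Section 4. Section 5 treats the inverse formula. The residue computation is carried out in Section 6.

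\section{The root system $C_n$}

Let $n\ge 1$. We work over $\mathbb{Q}(q,t)$, so that our identities hold for all numerical values of $q,t$ at which they are defined. We write $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$.

The positive roots of $C_n$ are $\ep_i\pm\ep_j$ $(i<j)$ and $2\ep_i$. Its dominant weights are the partitions $\la$ with at most $n$ parts. We put $|\la|=\sum_i\la_i$, and write $\mu\le\la$ if $\la-\mu$ is a sum of positive roots. Let $x_i=e^{\ep_i}$ and
\[X=\{x_1,\ldots,x_n,1/x_1,\ldots,1/x_n\}.\]
Let $A^W$ be the algebra of Laurent polynomials in $x_1,\ldots,x_n$ invariant under permutations and inversions of the variables, and $m_\la$ the orbit sum of $x^\la$. The Macdonald polynomials
\[P_\la=m_\la+\sum_{\mu<\la}a_{\la\mu}\,m_\mu\]
form the basis of $A^W$ which is orthogonal for the weight $\prod_{\al}(e^\al;q)_\infty/(te^\al;q)_\infty$, the product being over all roots. Observe that the exponents of any monomial of $P_\la$ have sum at most $|\la|$.

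For $y\in X$ let $T_y$ be the substitution $y\mapsto qy$, $1/y\mapsto 1/(qy)$. Define
\[D=\sum_{y\in X}\Phi_y\,(T_y-1),\qquad
\Phi_y=\frac{1-qty^2}{1-qy^2}\prod_{y'\in X,\ y'\neq 1/y}\frac{1-tyy'}{1-yy'}.\]
This is Macdonald's operator for the quasi-minuscule weight $\ep_1$ of the dual root system~\cite{Ma2}. It is also Koornwinder's operator~\cite{Ko} with parameters $\pm t^{1/2},\pm(qt)^{1/2}$. The one result we quote is the standard eigenvalue equation
\begin{equation}\label{eig}
DP_\la=d_\la P_\la,\qquad
d_\la=\sum_{i=1}^n\Big(t^{2n+1-i}(q^{\la_i}-1)+t^{i-1}(q^{-\la_i}-1)\Big).
\end{equation}
The $d_\la$ are distinct, since the coefficient of $t^{i-1}$ determines $\la_i$.

From now on $\la$ and $\mu$ denote partitions with at most two parts. If $n=1$ and $\mu_2>0$ we set $P_\mu=0$. Let
\[\theta_\mu=(tq^{\mu_1}+q^{\mu_2})(t^{2n-1}+q^{-|\mu|}),\qquad \theta_0=(1+t)(1+t^{2n-1}).\]
Then for any $G\in A^W$,
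\begin{equation}\label{uniq}
(D+\theta_0)\,G=\theta_\mu\, G\quad\Longrightarrow\quad G\in\mathbb{Q}(q,t)\,P_\mu.
\end{equation}
Indeed $\theta_\mu-\theta_0=d_\mu$, except when $n=1$ and $\mu_2>0$. In that case $\theta_\mu-\theta_0$ contains the term $t(q^{\mu_2}+q^{-\mu_2}-2)$, while no eigenvalue of $D$ has a term linear in $t$. Hence $G=0$.

\section{A Pieri formula}

Put $h_k=(t;q)_k/(q;q)_k$. As in~\cite{L}, we use the normalization
\[Q_\mu=b_\mu P_\mu,\qquad
b_\mu=h_{\mu_1-\mu_2}\,h_{\mu_2}\,\frac{(q^{\mu_1-\mu_2}t^2;q)_{\mu_2}}{(q^{\mu_1-\mu_2+1}t;q)_{\mu_2}}.\]
The following is~\cite[Theorem 3]{L}.

\begin{theo}
If $\la_1\ge\la_2\ge0$, then
\[Q_{(\la_1)}\,Q_{(\la_2)}=\sum_{\substack{i,j\ge0\\ i+j\le\la_2}}c_{ij}(\la_1,\la_2)\,Q_{(\la_1+i-j,\,\la_2-i-j)},\]
where
\[c_{ij}(\la_1,\la_2)=\frac{(t;q)_i}{(q;q)_i}\,\frac{(t;q)_j}{(q;q)_j}\,
\frac{(q^{\la_1-\la_2+i+1};q)_i}{(q^{\la_1-\la_2+i}t;q)_i}\,
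\frac{(q^{\la_1+\la_2-j-1}t^{2n};1/q)_j}{(q^{\la_1+\la_2-j}t^{2n-1};1/q)_j}.\]
\end{theo}

We shall prove it in the form of a generating function. We need the formal series
\[h(z)=\sum_{k\ge0}h_kz^k,\qquad \Pi(u)=\prod_{y\in X}h(uy),\]
and
\[\ph(s;z)=\sum_{k\ge0}\ph_k(s)\,z^k,\qquad
\ph_k(s)=h_k\,\frac{(s;q)_k}{(qs/t;q)_k}\,(q/t)^k.\]
Replacing each factor $1-w$ of the last fraction by $-w(1-1/w)$, we get
\begin{equation}\label{rev}
\ph_k(1/a)=h_k\,\frac{(aq^{1-k};q)_k}{(atq^{-k};q)_k}.
\end{equation}
In particular, for an integer $d\ge0$, $\ph_k(q^{-d})$ equals $h_kh_{d-k}/h_d$ if $k\le d$, and vanishes if $k>d$. So with $d=\mu_1-\mu_2$,
\[p_\mu(u,v)=u^{\mu_1}v^{\mu_2}\,\ph(q^{-d};v/u)=(uv)^{\mu_2}\sum_{k=0}^d\frac{h_kh_{d-k}}{h_d}\,u^{d-k}v^k\]
is a symmetric polynomial, homogeneous of degree $|\mu|$. Finally let
\[F_\mu(u,v)=p_\mu(u,v)\,\ph(q^{|\mu|}t^{2n};tuv/q).\]

\begin{theo}
As formal power series in $u$ and $v$,
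\[\Pi(u)\,\Pi(v)=\sum_{\mu_1\ge\mu_2\ge0}Q_\mu\,F_\mu(u,v).\]
\end{theo}

\begin{proof}[Proof of Theorem 1]
At $v=0$, Theorem 2 reads $\Pi(u)=\sum_rQ_{(r)}u^r$. Therefore $Q_{(\la_1)}Q_{(\la_2)}$ is the coefficient of $u^{\la_1}v^{\la_2}$ in $\Pi(u)\Pi(v)$. Now
\[F_\mu=\sum_{i,j\ge0}\ph_i(q^{\mu_2-\mu_1})\,(t/q)^j\ph_j(q^{|\mu|}t^{2n})\,u^{\mu_1-i+j}v^{\mu_2+i+j}.\]
Thus the partitions which contribute are $\mu=(\la_1+i-j,\la_2-i-j)$ with $i+j\le\la_2$, and the coefficient of $Q_\mu$ is
\begin{equation}\label{cij}
\ph_i(q^{\la_2-\la_1-2i})\,(t/q)^j\,\ph_j(q^{\la_1+\la_2-2j}t^{2n}).
\end{equation}
This is $c_{ij}(\la_1,\la_2)$, by \eqref{rev} for $\ph_i$ and by the definition for $\ph_j$.
\end{proof}

\noindent\textit{Remark:} The case $\la_2=0$ of this argument recovers the generating function of~\cite{Mi,La}. For $n=1$, Theorem 1 is Rogers' linearization formula for the $q$-ultraspherical polynomials~\cite[Section 8.5]{GR}.

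\section{Proof of Theorem 2}

Let $T_u$ and $T_v$ be the substitutions $u\mapsto qu$ and $v\mapsto qv$, and
\[L_1=\frac{tu-v}{u-v}\,T_u+\frac{tv-u}{v-u}\,T_v,\qquad
L_2=t^{2n-1}\,\frac{q-t^2uv}{q-tuv}+\frac{q-uv}{q-tuv}\,T_u^{-1}T_v^{-1}.\]
Both operators act on symmetric power series in $u,v$ without lowering degrees, so they may be applied termwise. The next identity is proved in Section 6, independently of what lies between.

\begin{theo}
We have $(D+\theta_0)\,\Pi(u)\Pi(v)=L_2L_1\,\Pi(u)\Pi(v)$.
\end{theo}

\begin{proof}[Proof of Theorem 2]
\textit{(i) The series $F_\mu$ are eigenfunctions.} With $\ph_{-1}=0$, the definition of $\ph_k$ gives, for $k\ge0$,
\begin{equation}\label{rec}
\ph_k(s)\,(sq^k+tq^{-k}-s-t)=\ph_{k-1}(s)\,(stq^{k-1}+q^{1-k}-s-t),
\end{equation}
because the two brackets are $tq^{-k}(1-q^k)(1-sq^k/t)$ and $q^{1-k}(1-tq^{k-1})(1-sq^{k-1})$. Equivalently,
\begin{equation}\label{diff}
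s\,\frac{1-tz}{1-z}\,\ph(s;qz)+\frac{t-z}{1-z}\,\ph(s;z/q)=(s+t)\,\ph(s;z).
\end{equation}
We use this equation twice. With $z=v/u$ and $s=q^{\mu_2-\mu_1}$, its left-hand side multiplied by $q^{\mu_1}u^{\mu_1}v^{\mu_2}$ is $L_1p_\mu$. Hence $L_1p_\mu=(tq^{\mu_1}+q^{\mu_2})\,p_\mu$.

Now take $z=tuv/q$ and $s=q^{|\mu|}t^{2n}$. Since $T_u$ and $T_v$ both send $z$ to $qz$, we have
\[L_1F_\mu=(tq^{\mu_1}+q^{\mu_2})\,p_\mu\,\ph(s;qz).\]
Moreover
\begin{align*}
L_2\big(p_\mu\,\ph(s;qz)\big)&=t^{-1}q^{-|\mu|}\,p_\mu\left(s\,\frac{1-tz}{1-z}\,\ph(s;qz)+\frac{t-z}{1-z}\,\ph(s;z/q)\right)\\
&=(t^{2n-1}+q^{-|\mu|})\,F_\mu.
\end{align*}
Therefore $L_2L_1F_\mu=\theta_\mu F_\mu$.

\smallskip\noindent
\textit{(ii) The expansion.} The $p_\mu$ are unitriangular in the monomial symmetric polynomials of $u,v$, and $F_\mu-p_\mu$ only has terms of degree greater than $|\mu|$. So every symmetric power series has a unique expansion in the $F_\mu$. Write
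\[\Pi(u)\Pi(v)=\sum_\mu G_\mu F_\mu,\qquad G_\mu\in A^W.\]
Theorem 3 and (i) give $(D+\theta_0)G_\mu=\theta_\mu G_\mu$. By \eqref{uniq} we have $G_\mu=\gamma_\mu P_\mu$ for some scalar $\gamma_\mu$. It remains to identify $\gamma_\mu$ with $b_\mu$ when $P_\mu\ne0$.

\smallskip\noindent
\textit{(iii) The constants for $n=1$.} Setting $v=0$ shows that $G_{(d)}$ is the coefficient of $u^d$ in $h(ux_1)h(u/x_1)$, namely $h_d\,p_{(d)}(x_1,1/x_1)$. Hence $\gamma_{(d)}=h_d=b_{(d)}$, and the theorem holds for $n=1$. Explicitly,
\[h(ux)\,h(u/x)\,h(vx)\,h(v/x)=\sum_{d\ge0}h_d\,p_{(d)}(x,1/x)\,p_{(d)}(u,v)\,\ph(q^dt^2;tuv/q).\]
Replace $(x,u,v)$ by $(\sqrt{x_1/x_2},\,u\sqrt{x_1x_2},\,v\sqrt{x_1x_2})$. Since
\[h_d\,(t/q)^k\ph_k(q^dt^2)=b_{(d+k,k)},\qquad (uv)^kp_{(d)}(u,v)=p_{(d+k,k)}(u,v),\]
we obtain
\begin{equation}\label{cauchy}
h(ux_1)\,h(ux_2)\,h(vx_1)\,h(vx_2)=\sum_\mu b_\mu\,p_\mu(x_1,x_2)\,p_\mu(u,v).
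\end{equation}
(We have thus reproved Macdonald's Cauchy formula of type $A$ in two variables.)

\smallskip\noindent
\textit{(iv) The constants for $n\ge2$.} In $\Pi(u)\Pi(v)=\sum_\mu\gamma_\mu P_\mu F_\mu$, keep only the monomials $x_1^ix_2^ju^kv^l$ with $i+j=k+l$.

On the left, the equality of degrees excludes all factors $u/x_r$ and $v/x_r$, and then the variables $x_3,\ldots,x_n$ cannot be used either. What remains is the left-hand side of \eqref{cauchy}.

On the right, the monomials of $P_\mu$ have degree at most $|\mu|$, and those of $F_\mu-p_\mu$ have degree greater than $|\mu|$. What remains is $\sum_\mu\gamma_\mu P_\mu^+\,p_\mu(u,v)$, where $P_\mu^+$ collects the terms $x_1^ix_2^j$ of $P_\mu$ with $i+j=|\mu|$.

By \eqref{cauchy} it follows that $\gamma_\mu P_\mu^+=b_\mu\,p_\mu(x_1,x_2)$. The coefficient of $x_1^{\mu_1}x_2^{\mu_2}$ gives $\gamma_\mu=b_\mu$.
\end{proof}

\section{An inverse Pieri formula}

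We turn to~\cite[Theorem 5]{L}.

\begin{theo}
If $\la_1\ge\la_2\ge0$, then
\[Q_{(\la_1,\la_2)}=\sum_{\substack{i,j\ge0\\ i+j\le\la_2}}C_{ij}(\la_1,\la_2)\,Q_{(\la_1+i-j)}\,Q_{(\la_2-i-j)},\]
where
\begin{multline*}
C_{ij}(\la_1,\la_2)=t^{i+j}\,\frac{(1/t;q)_i}{(q;q)_i}\,\frac{(1/t;q)_j}{(q;q)_j}\,
\frac{(q^{\la_1-\la_2+1};q)_i}{(q^{\la_1-\la_2+1}t;q)_i}\,\frac{1-q^{\la_1-\la_2+2i}}{1-q^{\la_1-\la_2+i}}\\
\times\frac{(q^{\la_1+\la_2-1}t^{2n};1/q)_j}{(q^{\la_1+\la_2-1}t^{2n-1};1/q)_j}\,
\frac{1-q^{\la_1+\la_2-2j}t^{2n}}{1-q^{\la_1+\la_2-j}t^{2n}},
\end{multline*}
the last fraction of the first line being read as $1$ for $i=0$.
\end{theo}

For an indeterminate $a$, put
\[\psi_i(a)=t^i\,\frac{(1/t;q)_i\,(aq;q)_i}{(q;q)_i\,(aqt;q)_i}\,\frac{1-aq^{2i}}{1-aq^i}.\]
We need the relation
\begin{equation}\label{inv}
\sum_{i=0}^r\psi_i(a)\,\ph_{r-i}(q^{-2r}/a)=\delta_{r0}.
\end{equation}
It is a form of Bressoud's matrix inverse~\cite{B}, which Lassalle quotes at this point. For completeness we derive it from \eqref{rec}, in the spirit of Krattenthaler's operator method~\cite{Kr}.

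\begin{proof}[Proof of \eqref{inv}]
Let $r\ge1$, the case $r=0$ being trivial. Set
\[U_i=q^{-i}/a+tq^i,\qquad V_i=tq^{-i}/a+q^i,\]
\[f_i=\ph_{r-i}(q^{-2r}/a),\qquad \chi_i=t^i\,\frac{(q/t;q)_i\,(aq;q)_i}{(q;q)_i\,(aqt;q)_i},\]
with $f_{r+1}=\chi_{-1}=0$. For $0\le i\le r$ we have
\begin{equation}\label{two}
f_i\,(U_i-U_r)=f_{i+1}\,(V_{i+1}-U_r),\qquad \chi_i\,(U_i-U_0)=\chi_{i-1}\,(V_i-U_0).
\end{equation}
The first relation is \eqref{rec} for $k=r-i$ and $s=q^{-2r}/a$, multiplied by $q^r$. The second follows from
\[aq^i(U_i-U_0)=(1-q^i)(1-atq^i),\qquad aq^i(V_i-U_0)=(t-q^i)(1-aq^i).\]
It also gives, for $i\ge1$,
\[\chi_i-\chi_{i-1}=\chi_{i-1}\,\frac{(t-1)(1-aq^{2i})}{(1-q^i)(1-atq^i)}=\psi_i(a),\]
and clearly $\chi_0-\chi_{-1}=\psi_0(a)$. Multiply the relations \eqref{two} by $\chi_i$ and $f_i$ respectively, and sum over $i$. After a shift of index in the first sum, we find that
\[\sum_{i=0}^r\chi_if_i\,(U_i-w)=\sum_{i=0}^r\chi_{i-1}f_i\,(V_i-w)\]
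holds for both $w=U_r$ and $w=U_0$. As $U_r\ne U_0$, subtraction yields $\sum_i(\chi_i-\chi_{i-1})f_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Let $a_1=q^{\la_1-\la_2}$ and $a_2=q^{-\la_1-\la_2}t^{-2n}$. Neither $a_1t$ nor $a_2t$ is a power of $q$, so \eqref{inv} may be specialized at $a_1$ and $a_2$. The same reversal of factors as in \eqref{rev} shows that
\[C_{ij}(\la_1,\la_2)=\psi_i(a_1)\,(t/q)^j\,\psi_j(a_2).\]
By Theorem 1, with coefficients written as in \eqref{cij},
\begin{multline*}
Q_{(\la_1+i-j)}\,Q_{(\la_2-i-j)}\\
=\sum_{\substack{k\ge i,\ l\ge j\\ k+l\le\la_2}}\ph_{k-i}(q^{-2k}/a_1)\,(t/q)^{l-j}\,\ph_{l-j}(q^{-2l}/a_2)\,Q_{(\la_1+k-l,\,\la_2-k-l)}.
\end{multline*}
Multiply by $C_{ij}(\la_1,\la_2)$ and sum over $i,j$. For fixed $k,l$ the sums over $0\le i\le k$ and $0\le j\le l$ separate, and \eqref{inv} evaluates them to $(t/q)^l\,\delta_{k0}\,\delta_{l0}$.
\end{proof}

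\section{Action of the Macdonald operator}

\begin{proof}[Proof of Theorem 3]
Write $K=\Pi(u)\Pi(v)$ and
\[R(z)=\prod_{y\in X}\frac{1-tyz}{1-yz},\qquad g_u(z)=\frac{(1-uz)(qz-tu)}{(1-tuz)(qz-u)}.\]
The definition of $h_k$ gives $(1-z)\,h(z)=(1-tz)\,h(qz)$. Since $X$ is stable under inversion, we also have $R(u)R(1/(tu))=t^{2n}$. Consequently, for $y\in X$,
\begin{equation}\label{shift}
T_yK=g_u(y)g_v(y)\,K,\qquad T_u^{-1}K=R(u/q)\,K,\qquad T_uK=t^{-2n}R(1/(tu))\,K.
\end{equation}
We apply the residue theorem to the rational form
\[\Omega=\frac{1-qtz^2}{1-qz^2}\,R(z)\,\frac{g_u(z)g_v(z)-1}{1-t}\,\frac{dz}{z}.\]
One has
\[g_u(z)-1=\frac{(1-t)\,u\,(1-qz^2)}{(1-tuz)(qz-u)},\]
whence
\[\frac{1-qtz^2}{1-qz^2}\,\frac{g_u(z)-1}{(1-t)\,z}=\frac{1}{z-u/q}+\frac{1}{z-1/(tu)}-\frac1z.\]
Writing $g_ug_v-1=(g_u-1)g_v+(g_v-1)$, we see that $\Omega$ is regular where $qz^2=1$, and that its residues at $z=u/q$ and $z=1/(tu)$ are the values of $R(z)g_v(z)$. At $z=0$ we have $R=1$ and $g_u=g_v=t$. At $z=\infty$ we have $R=t^{2n}$ and $g_u=g_v=1/t$. The poles are all simple, and their residues are as follows.
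\[\renewcommand{\arraystretch}{2}
\begin{array}{l|l}
z=y\in X & -\Phi_y\,\big(g_u(y)g_v(y)-1\big)\\
z=1/(tu) & \dfrac{q-t^2uv}{q-tuv}\,\dfrac{tu-v}{u-v}\,t^{-1}R(1/(tu))\\
z=u/q & \dfrac{q-uv}{q-tuv}\,\dfrac{tv-u}{v-u}\,R(u/q)\\
z=1/(tv),\ v/q & \text{the two previous lines, with $u$ and $v$ exchanged}\\
z=0,\ \infty & -(1+t),\quad -t^{2n-1}(1+t)
\end{array}\]
Multiply these residues by $K$ and use \eqref{shift}. The first line contributes $-DK$ and the last one $-\theta_0K$. The four remaining poles contribute
\[t^{2n-1}\,\frac{q-t^2uv}{q-tuv}\,L_1K+\frac{q-uv}{q-tuv}\left(\frac{tv-u}{v-u}\,T_u^{-1}+\frac{tu-v}{u-v}\,T_v^{-1}\right)K.\]
The operator in parentheses is $T_u^{-1}T_v^{-1}L_1$, so this is $L_2L_1K$. The sum of all residues being zero, the theorem follows.
\end{proof}

\noindent\textit{Remark:} In the variables $(t/q)^{1/2}u$ and $(t/q)^{1/2}v$, and up to a constant factor and conjugation by a power of $uv$, $L_2L_1$ is a Macdonald operator of type $D_2$. Its factorization reflects the isomorphism $D_2=A_1\times A_1$. The indices $i$ and $j$ of Theorem 1 correspond to the two simple roots.

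\end{document}
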